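\documentclass[10pt]{article}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\Large\textbf{An elementary approach to the essential spectrum\\
of curved quantum waveguides}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
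\noindent
We give a short, self-contained proof of the theorem of
Krej\v{c}i\v{r}\'{\i}k and Tiedra de Aldecoa on Schr\"odinger-type operators
in straight Dirichlet tubes: the singular continuous spectrum is empty, and
eigenvalues can accumulate only at thresholds. Neither Mourre theory nor a
limiting absorption principle is used. One a priori estimate and a dimension
count show that, away from thresholds, the singular spectral subspace is
locally finite-dimensional. We deduce the corresponding results for curved
tubes and for strips on surfaces, with no condition on the second and third
derivatives of the curvature.
\end{abstract}

\section{Introduction}

A quantum particle confined to a long thin channel is commonly described by the
Dirichlet Laplacian in an infinite tube~\cite{DE}. Bending the tube creates
bound states~\cite{ES}. To know that every other state is a scattering state,
one has to exclude singular continuous spectrum. The aim of this paper is to do
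so by elementary means.

We consider the standard model. A bounded open connected set
$\omega\subset\R^{d-1}$, $d\geq2$, is transported without twisting along an
infinite unit-speed curve in~$\R^d$ with curvatures
$\kappa_1,\dots,\kappa_{d-1}$, and sweeps out a tube~$\Gamma$. Throughout,
$\Gamma$ has no self-intersections and $a\|\kappa_1\|_\infty<1$, where
$a:=\sup_{u\in\omega}|u|$. The Hamiltonian is the Dirichlet Laplacian
$-\Delta_{\rm D}^\Gamma$ in $L^2(\Gamma)$. The eigenvalues
$\nu_1\leq\nu_2\leq\dots$ of $-\Delta_{\rm D}^\omega$ form the set~$\T$ of
\emph{thresholds}.

If $\kappa_1$ vanishes at infinity, the essential spectrum is $[\nu_1,\infty)$;
see~\cite{CDFK} and the recent account~\cite{K26}. Its nature was determined by
Krej\v{c}i\v{r}\'{\i}k and Tiedra de Aldecoa~\cite{KT}. Their main result
\cite[Thm.~2.16]{KT} concerns operators $-\partial_iG^{ij}\partial_j+V$ in the
straight tube $\R\times\omega$. We reprove it, under slightly weaker
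hypotheses, as Theorem~\ref{Thm.main}. For planar waveguides it gives the
following statement (any dimension is treated in Theorem~\ref{Thm.tubes}).

\begin{Theorem}[$d=2$]\label{Thm.intro}
Let $\omega=(-a,a)$, so that $\T=\{k^2\nu_1\}_{k\geq1}$ with
$\nu_1=\pi^2/(2a)^2$. Assume that, as $|s|\to\infty$, the curvature
$\kappa:=\kappa_1$ satisfies
\begin{enumerate}
\item $\kappa(s)\to0$,
\item $\dot\kappa(s)=\mathcal O(|s|^{-1-\vartheta})$ for some
$\vartheta\in(0,1]$.
\end{enumerate}
Then
\begin{itemize}
\item[\emph{(i)}] $\sigma_{\rm ess}(-\Delta_{\rm D}^\Gamma)=[\nu_1,\infty)$,
\item[\emph{(ii)}] $\sigma_{\rm sc}(-\Delta_{\rm D}^\Gamma)=\varnothing$,
\item[\emph{(iii)}] the set $\sigma_{\rm p}(-\Delta_{\rm D}^\Gamma)\cup\T$ is
closed and countable,
\item[\emph{(iv)}] the eigenvalues outside~$\T$ have finite multiplicity and no
accumulation point outside~$\T$.
\end{itemize}
\end{Theorem}

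\noindent
In \cite[Thm.~1.1]{KT} one also needs $\ddot\kappa\to0$ and
$\dddot\kappa=\mathcal O(|s|^{-1-\vartheta})$. An earlier proof of~(ii)
in~\cite{DES} uses short-range hypotheses which neither imply ours nor follow
from them.

The proof in~\cite{KT} follows~\cite{Be,DDI} and rests on Mourre's
theory~\cite{Mo} in the refined form of~\cite{ABG}. One regularises the
commutator with the generator~$A$ of dilations, verifies that the Hamiltonian
is of class $C^{1+\vartheta}(A)$, transfers a Mourre estimate from the free
operator, and invokes the abstract limiting absorption principle. Later work on
related geometries~\cite{BKR,RT,Ma} also relies on Mourre theory. Other routes
to the limiting absorption principle are known, by contradiction~\cite{GJ} or
by explicit weighted commutators~\cite{La,IS}. They still require control of
the resolvent up to the real axis.

Statements (ii)--(iv) need much less. Let $I$ be a compact interval free of
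thresholds, and let $\chi_n$ be the indicator function of the part $|s|<n$ of
the tube. We show that the Hamiltonian~$H$ satisfies
\begin{equation}\label{idea}
 \|\chi_n\psi\|^2\leq\|K\psi\|^2+C_n\|(H-\lambda)\psi\|\,\|\psi\|_{H^1},
 \qquad\lambda\in I,
\end{equation}
where $K$ has finite rank and does not depend on~$n$. No information on the
size of~$C_n$ is required. For eigenfunctions the last term vanishes, and
\eqref{idea} bounds their number by $\tr K^*K$. The main observation is that
\emph{the same bound holds for the whole singular subspace}. Indeed, if we
cover a compact null set by short intervals and add up~\eqref{idea} over them,
the last term contributes only a multiple of their total length. This yields
(ii)--(iv) at once. Apart from basic facts on forms and Sobolev spaces, we use
only the spectral theorem, Rellich's compactness theorem and Weyl's theorem on
compact perturbations. We do not obtain the limiting absorption principle,
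which is a by-product of the method of~\cite{KT}.

The ingredients have classical sources. Bounded multipliers with a positive
commutator go back to Putnam~\cite{Pu}, Kato~\cite{Ka68} and Lavine~\cite{La};
our weights are similar in spirit to those of~\cite{La,GJ,IS}. Proving a virial
relation by a finite change of variables is an idea of Weidmann~\cite{We}, and
is standard in the calculus of variations. For $K=0$, our counting lemma
(Lemma~\ref{Lem.count}) reduces to Kato's smoothness criterion for absolute
continuity. Its proof borrows the finite-dimensional subspaces of the
Weyl--von Neumann theorem \cite[Sec.~X.2]{Kato}, and is closely related to the
fact that singular operators are diagonal modulo the trace class~\cite{CP,Vo}.
We do not know of an earlier statement of the lemma in this form.

Section~\ref{Sec.straight} contains the whole proof. It deals with the operator
\begin{equation}\label{H}
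 H:=\rho^{-1}\big(-\partial_i\,G^{ij}\partial_j+V\big)
 \qquad\text{in}\qquad \Hi:=L^2(\Omega,\rho\,\de x),
 \qquad \Omega:=\R\times\omega,
\end{equation}
with Dirichlet boundary conditions. The case $\rho=1$ is that of~\cite{KT}. The
density~$\rho$ costs almost nothing, and it spares us the effective potential
through which higher derivatives of the curvature enter in~\cite{KT}.
Sections~\ref{Sec.tubes} and~\ref{Sec.strips} apply the result to curved tubes
and to strips on surfaces.

Points of~$\Omega$ are written $x=(s,u)$. A prime stands for~$\partial_s$,
and $\nabla=(\partial_s,\nabla_u)$. Repeated indices are summed, Latin ones
from~$1$ to~$d$ and Greek ones from~$2$ to~$d$. For a matrix, $|\cdot|$ is the
operator norm.

\section{Schr\"odinger-type operators in straight tubes}\label{Sec.straight}

\subsection{Preliminaries}

No regularity of $\partial\omega$ is assumed. The coefficients in~\eqref{H} are
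real and measurable, the matrix $G=(G^{ij})$ is symmetric, and the following
holds.

\begin{Assumption}\label{Ass.coeff}\leavevmode
\begin{enumerate}
\item $G$, $V$, $\rho$ are bounded, and $G\geq c_01$, $\rho\geq c_0$ a.e.\ for
some $c_0>0$.
\item $\displaystyle\lim_{R\to\infty}\,\esssup_{|s|>R,\ u\in\omega}
\big(|G-1|+|V|+|\rho-1|\big)=0$.
\item There are $\vartheta\in(0,1]$ and $R_0,C_0>0$ such that, for $|s|>R_0$,
the distributional derivatives $G',V',\rho'$ are functions satisfying
$|G'|+|V'|+|\rho'|\leq C_0|s|^{-1-\vartheta}$ a.e.
\end{enumerate}
\end{Assumption}

\begin{Remark}
Assumptions~2.1 and~2.2 of\/ \emph{\cite{KT}} imply
Assumption~\ref{Ass.coeff}, with $\rho=1$ and
$\vartheta=\min\{\vartheta_1,\vartheta_2\}$. They also require the bound in
item~3 to hold on bounded sets, in the form
$C(1+s^2)^{-(1+\vartheta)/2}$, and $\partial_iG^{1i}$ to be bounded. We need
neither condition.
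\end{Remark}

We choose representatives of the coefficients which, for a.e.~$u$, are
Lipschitz in~$s$ on both half-lines $\pm s>R_0$. The symbols $(\cdot,\cdot)$
and $\|\cdot\|$ refer to the unweighted space $L^2(\Omega)$, whose norm is
equivalent to that of~$\Hi$. We set
$\|\psi\|_1^2:=\|\nabla\psi\|^2+\|\psi\|^2$.

By definition, $H$ is the self-adjoint operator in~$\Hi$ associated with the
closed semi-bounded form $(\nabla\varphi,G\nabla\psi)+(\varphi,V\psi)$ on
$H_0^1(\Omega)$. Given $\lambda\in\R$ and $\psi\in\Dom(H)$, we always write
\[
 U:=V-\lambda\rho,\qquad f:=\rho\,(H-\lambda)\psi .
\]
Thus
\begin{equation}\label{weak}
 q(\varphi,\psi):=(\nabla\varphi,G\nabla\psi)+(\varphi,U\psi)=(\varphi,f)
 \qquad\text{for all }\varphi\in H_0^1(\Omega).
\end{equation}
The form~$q$ is defined on all of $H_0^1(\Omega)$, and
$q[\varphi]:=q(\varphi,\varphi)$. The parameter~$\lambda$ will range over a
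fixed compact set. Constants denoted by~$C$ may depend on this set,
on~$\omega$ and on the coefficients, but on nothing else.

Let $\Omega_r:=(-r,r)\times\omega$, let $\chi_r$ be its indicator function, and
let $\zeta_r(s):=\min\{1,(r+1-|s|)_+\}$. We shall use Caccioppoli's inequality
twice.

\begin{Lemma}\label{Lem.Cacc}
For all $r>0$ and $\psi\in\Dom(H)$,
\[
 \|\nabla(\zeta_r\psi)\|^2\leq
 C\,\|\chi_{r+1}\psi\|\,\big(\|\chi_{r+1}\psi\|+\|f\|\big).
\]
\end{Lemma}

\begin{proof}
The product rule and~\eqref{weak} with $\varphi=\zeta_r^2\psi$ give
\[
 q[\zeta_r\psi]=\re(\zeta_r^2\psi,f)+(\zeta_r'\psi,G^{11}\zeta_r'\psi).
\]
It remains to use $G\geq c_01$, the boundedness of $G$ and~$U$, and
$\zeta_r,|\zeta_r'|\leq\chi_{r+1}$.
\end{proof}

\subsection{Localisation of the essential spectrum}

Let $H_0:=-\Delta_{\rm D}^\Omega$, which corresponds to $G=1$, $V=0$, $\rho=1$.
Separation of variables gives $\sigma_{\rm ess}(H_0)=[\nu_1,\infty)$.

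\begin{Proposition}\label{Prop.ess}
$\sigma_{\rm ess}(H)=[\nu_1,\infty)$.
\end{Proposition}

\begin{proof}
Fix $\lambda<0$ such that $U\geq1$. Then $(H-\lambda)^{-1}$ and
$(H_0-\lambda)^{-1}$ are bounded from $L^2(\Omega)$ to $H_0^1(\Omega)$. Let
$g_k\to0$ weakly in $L^2(\Omega)$, and put
\[
 \psi_k:=(H_0-\lambda)^{-1}g_k,\qquad
 \varphi_k:=(H-\lambda)^{-1}g_k-\psi_k .
\]
Both sequences tend to zero weakly in $H_0^1(\Omega)$, hence strongly in every
$L^2(\Omega_r)$ by Rellich's theorem. By Lemma~\ref{Lem.Cacc} for~$H_0$, also
$\nabla\psi_k\to0$ in every $L^2(\Omega_r)$. Now \eqref{weak} for $H$ and
for~$H_0$ gives
\[
 \|\varphi_k\|^2\leq q[\varphi_k]
 =(\varphi_k,(\rho-1)g_k)-(\nabla\varphi_k,(G-1)\nabla\psi_k)
 -(\varphi_k,(U+\lambda)\psi_k).
\]
Each term on the right contains a coefficient vanishing at infinity and two
sequences bounded in~$L^2(\Omega)$, one of which tends to zero in every
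$L^2(\Omega_r)$. So $\|\varphi_k\|\to0$, and the difference of the two
resolvents is compact.

The essential spectrum of a bounded self-adjoint operator~$B$ is the set of~$z$
for which $B-z$ is not Fredholm. This set is unchanged by compact perturbations
and by passing to an equivalent norm. Hence the two resolvents have the same
essential spectrum, and so do $H$ and~$H_0$.
\end{proof}

\subsection{Nature of the essential spectrum}

We proceed in three steps. First we show that an estimate of the
type~\eqref{idea} bounds the dimension of the singular subspace. Next we prove
a virial inequality. Finally we combine it with~\eqref{weak} to
obtain~\eqref{idea}.

\subsubsection{Counting singular states}

In the next lemma $H$ may be any self-adjoint operator in a Hilbert
space~$\Hi$, and $E$ is its spectral measure. We denote by $\Hi_{\rm s}(I)$ the
space of vectors in $E(I)\Hi$ whose spectral measure is singular with respect
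to Lebesgue measure.

\begin{Lemma}\label{Lem.count}
Let $I$ be a compact interval, $K$ an operator of finite rank, and $(W_n)$ a
sequence of bounded operators converging strongly to the identity. Assume that
for each~$n$ there is a constant~$C_n$ such that
\begin{equation}\label{hyp}
 \|W_n\psi\|_\Hi^2\leq\|K\psi\|_\Hi^2+C_n|J|
\end{equation}
for every interval $J\subset I$ and every unit vector $\psi\in E(J)\Hi$. Then
$\dim\Hi_{\rm s}(I)\leq\tr K^*K$.
\end{Lemma}

\begin{proof}
Let $\psi_1,\dots,\psi_N\in\Hi_{\rm s}(I)$ be linearly independent. The sum of
their spectral measures is carried by a Lebesgue null subset of~$I$. By inner
regularity, there is a compact null set $Z\subset I$ for which the vectors
$E(Z)\psi_j$ are so close to the~$\psi_j$ that they are still independent.
Let $F$ be the span of the $E(Z)\psi_j$, and let $\varphi_1,\dots,\varphi_N$ be
an orthonormal basis of~$F$.

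Divide $I$ into disjoint intervals of equal length~$\delta$, and let
$J_1,\dots,J_l$ be those which meet~$Z$. They lie in the closed
$\delta$-neighbourhood of the compact null set~$Z$, so $l\delta\to0$ as
$\delta\to0$. The spaces $E(J_1)F,\dots,E(J_l)F$ are mutually orthogonal, each
has dimension at most~$N$, and their sum~$\widetilde F$ contains~$F$. Choose an
orthonormal basis in each of them. Together these form an orthonormal
basis~$(\eta_i)$ of~$\widetilde F$ with at most $Nl$ elements, and \eqref{hyp}
applies to each~$\eta_i$. The Hilbert--Schmidt norm of~$W_n$ on~$F$ does not
exceed that on~$\widetilde F$, so
\[
 \sum_{j=1}^N\|W_n\varphi_j\|_\Hi^2\leq\sum_i\|W_n\eta_i\|_\Hi^2
 \leq\tr K^*K+C_nN\,l\delta .
\]
Letting first $\delta\to0$ and then $n\to\infty$, we get $N\leq\tr K^*K$.
\end{proof}

\subsubsection{The virial inequality}

We return to the operator~\eqref{H}. Formally, the next lemma is~\eqref{weak}
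with $\varphi=m\psi'$. This function need not belong to $H_0^1(\Omega)$, so we
deform the variable~$s$ instead.

\begin{Lemma}\label{Lem.virial}
Let $m\in C^1(\R)$ be real, with $m$ and $m'$ bounded, and $m=0$ on $[-R,R]$
for some $R>R_0$. For $\psi\in\Dom(H)$ set
\begin{align*}
 X:={}&\int_\Omega m'\Big\{\overline{\nabla\psi}\cdot G\nabla\psi+U|\psi|^2
   -2\re\big(\overline{\psi'}\,G^{1j}\partial_j\psi\big)\Big\}\,\de x\\
 &+\int_\Omega m\,\Big\{\overline{\nabla\psi}\cdot G'\nabla\psi
   +U'|\psi|^2\Big\}\,\de x .
\end{align*}
Then $|X|\leq4\|m\|_\infty\|\psi'\|\,\|f\|$.
\end{Lemma}

\begin{proof}
For small~$|t|$, the map $\tau_t(s):=s+tm(s)$ is a bi-Lipschitz
$C^1$-diffeomorphism of~$\R$. It is the identity on $[-R,R]$ and preserves both
half-lines $\pm s>R$. Define $\psi_t\in H_0^1(\Omega)$ by
$\psi_t(\tau_t(s),u):=\psi(s,u)$. Changing variables, and writing
$D_t\psi:=\big((1+tm')^{-1}\psi',\nabla_u\psi\big)$, we find
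\[
 q[\psi_t]=\int_\Omega\Big\{\overline{D_t\psi}\cdot G(\tau_t(s),u)D_t\psi
 +U(\tau_t(s),u)|\psi|^2\Big\}(1+tm')\,\de s\,\de u .
\]
Since $G$ and~$U$ are Lipschitz in~$s$ for $|s|>R$, the integrand is
differentiable at $t=0$ for a.e.~$x$, with difference quotients bounded by a
multiple of $|\nabla\psi|^2+|\psi|^2$. Dominated convergence gives
\[
 q[\psi_t]-q[\psi]=tX+o(t).
\]
On the other hand, \eqref{weak} and $G\geq0$ give
\begin{align*}
 q[\psi_t]-q[\psi]&=2\re(\psi_t-\psi,f)+q[\psi_t-\psi]\\
 &\geq-2\|\psi_t-\psi\|\,\|f\|-\|U\|_\infty\|\psi_t-\psi\|^2 .
\end{align*}
With $b:=|t|\,\|m\|_\infty$ we have $|\tau_t^{-1}(s)-s|\leq b$, hence
$|\psi_t-\psi|(s,u)\leq\int_{-b}^b|\psi'(s+\sigma,u)|\,\de\sigma$ a.e. So
$\|\psi_t-\psi\|\leq2b\|\psi'\|$ by Minkowski's inequality. Therefore
\[
 tX\geq-4|t|\,\|m\|_\infty\|\psi'\|\,\|f\|+o(t),
\]
and the claim follows because $t$ can have either sign.
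\end{proof}

\subsubsection{The a priori estimate}

\begin{Proposition}\label{Prop.key}
Let $I\subset\R\setminus\T$ be a compact interval. There are an operator~$K$ of
finite rank in $L^2(\Omega)$ and constants~$C_n$ such that, for all $n\geq1$,
$\lambda\in I$ and $\psi\in\Dom(H)$,
\begin{equation}\label{key}
 \|\chi_n\psi\|^2\leq\|K\psi\|^2+C_n\|f\|\,\|\psi\|_1 .
\end{equation}
\end{Proposition}

\begin{proof}
The left-hand side increases with~$n$, so it suffices to consider large~$n$.

\smallskip\noindent\emph{Step 1: the weight.}
Since $I\cap\T=\varnothing$ and $\nu_k\to\infty$, there is $c\in(0,1]$ such
that
\begin{equation}\label{gap}
 |\nu_k-\lambda|\geq c\,(1+\nu_k)\qquad\text{for all $k\geq1$, $\lambda\in I$.}
\end{equation}
Put $\eps:=c/12$. By Assumption~\ref{Ass.coeff}, we can fix $R>R_0$ so large
that, for $|s|>R$ and $\lambda\in I$,
\begin{equation}\label{small}
 |G-1|+|U+\lambda|\leq\eps,\qquad
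 |G'|+|U'|\leq\tfrac12\,\eps\vartheta R^\vartheta|s|^{-1-\vartheta}.
\end{equation}
Let $r:=R+1$ and $n\geq r+1$, and define
\[
 w(s):=\begin{cases}
 \min\{1,(|s|-R)_+\}&\text{if }|s|\leq n,\\
 (n/|s|)^{(1+\vartheta)/2}&\text{if }|s|\geq n,
 \end{cases}
 \qquad m(s):=\int_0^sw(\sigma)^2\,\de\sigma .
\]
Then $|m|\leq n+n/\vartheta\leq2n/\vartheta$ everywhere, and $|m|\leq|s|w^2$
for $|s|\leq n$. Using the first bound for $|s|\geq n$ and the second for
$R<|s|\leq n$, we get
$|m|\,|s|^{-1-\vartheta}\leq2\vartheta^{-1}R^{-\vartheta}w^2$. Hence
\begin{equation}\label{weight}
 |m|\,\big(|G'|+|U'|\big)\leq\eps w^2 .
\end{equation}
It is also clear that
\begin{equation}\label{weight2}
 |w'|^2\leq\chi_r+n^{-2}w^2,\qquad \chi_n\leq\chi_r+w^2 .
\end{equation}

\noindent\emph{Step 2: two test functions.}
Expand $\psi(s,u)=\sum_k\hat\psi_k(s)\phi_k(u)$, where $(\phi_k)$ is an
orthonormal basis of $L^2(\omega)$ with
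$-\Delta_{\rm D}^\omega\phi_k=\nu_k\phi_k$. Put
$a_k:=\int_\R w^2|\hat\psi_k|^2\,\de s$ and
\[
 N^2:=\|w\nabla\psi\|^2+\|w\psi\|^2=\|w\psi'\|^2+\sum_k(1+\nu_k)\,a_k .
\]
Apply Lemma~\ref{Lem.virial}, noting that $m'=w^2$. If $G$ and $U$ are replaced
by $1$ and~$-\lambda$, the first integral in~$X$ becomes
$\sum_k(\nu_k-\lambda)a_k-\|w\psi'\|^2$. By~\eqref{small}, the error in this
replacement is at most $3\eps N^2$. By~\eqref{weight}, the second integral is
at most $\eps N^2$ in modulus. Thus
\begin{equation}\label{one}
 \|w\psi'\|^2-\sum_k(\nu_k-\lambda)\,a_k
 \leq4\eps N^2+4\|m\|_\infty\|f\|\,\|\psi\|_1 .
\end{equation}

The modes with $\nu_k>\lambda$ enter~\eqref{one} with the wrong sign. To
correct this, let $P\psi:=\sum_{\nu_k>\lambda}\hat\psi_k\phi_k$. Only finitely
many terms have been removed from~$\psi$, each of them in $H_0^1(\Omega)$, so
$P\psi\in H_0^1(\Omega)$. For a.e.~$s$, the $L^2(\omega)$-norms of $P\psi$ and
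$\nabla P\psi$ do not exceed those of $\psi$ and~$\nabla\psi$. Taking
$\varphi=w^2P\psi$ in~\eqref{weak}, we get
\[
 (w\nabla P\psi,Gw\nabla\psi)+(wP\psi,Uw\psi)
 =(w^2P\psi,f)-2\big(w'P\psi,wG^{1j}\partial_j\psi\big).
\]
By~\eqref{small}, the left-hand side differs from
$\|wP\psi'\|^2+\sum_{\nu_k>\lambda}(\nu_k-\lambda)a_k$ by at most $\eps N^2$.
Since $w\leq1$, and $|G|\leq2$ where $w\neq0$, it follows that
\begin{equation}\label{two}
 \sum_{\nu_k>\lambda}(\nu_k-\lambda)\,a_k
 \leq\eps N^2+4\|w'\psi\|\,N+\|f\|\,\|\psi\| .
\end{equation}
Adding twice~\eqref{two} to~\eqref{one} and using~\eqref{gap}, we obtain
\[
 cN^2\leq\|w\psi'\|^2+\sum_k|\nu_k-\lambda|\,a_k
 \leq6\eps N^2+8\|w'\psi\|\,N+C_n\|f\|\,\|\psi\|_1 .
\]
As $6\eps=c/2$, Young's inequality and~\eqref{weight2} give
\[
 N^2\leq C\|w'\psi\|^2+C_n\|f\|\,\|\psi\|_1
 \leq C\|\chi_r\psi\|^2+Cn^{-2}N^2+C_n\|f\|\,\|\psi\|_1 .
\]
For large~$n$ the term $Cn^{-2}N^2$ is absorbed on the left. By the second
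inequality in~\eqref{weight2}, we conclude that
\begin{equation}\label{three}
 \|\chi_n\psi\|^2\leq C\|\chi_r\psi\|^2+C_n\|f\|\,\|\psi\|_1 .
\end{equation}

\noindent\emph{Step 3: reduction to finite rank.}
For $M>0$, let $\Pi$ be the spectral projection onto $[0,M]$ of the Dirichlet
Laplacian in the bounded set $\Omega_{r+1}$. It has finite rank by Rellich's
theorem. Since $\zeta_r\psi\in H_0^1(\Omega_{r+1})$ and $n\geq r+1$,
Lemma~\ref{Lem.Cacc} gives
\begin{align*}
 \|\chi_r\psi\|^2\leq\|\zeta_r\psi\|^2
 &\leq\|\Pi\zeta_r\psi\|^2+M^{-1}\|\nabla(\zeta_r\psi)\|^2\\
 &\leq\|\Pi\zeta_r\psi\|^2
 +CM^{-1}\big(\|\chi_n\psi\|^2+\|f\|\,\|\psi\|\big).
\end{align*}
Insert this into~\eqref{three}, and fix~$M$, independently of~$n$, so large
that the term $CM^{-1}\|\chi_n\psi\|^2$ is absorbed on the left. This
proves~\eqref{key}, with $K$ a constant multiple of $\Pi\zeta_r$.
\end{proof}

\subsubsection{The main result}

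\begin{Theorem}\label{Thm.main}
Let $\omega\subset\R^{d-1}$, $d\geq2$, be bounded, open and connected, and let
$\T$ be the set of eigenvalues of $-\Delta_{\rm D}^\omega$. Under
Assumption~\ref{Ass.coeff}, the operator~\eqref{H} has the following
properties:
\begin{itemize}
\item[\emph{(i)}] $\sigma_{\rm ess}(H)=[\nu_1,\infty)$, where $\nu_1=\inf\T$,
\item[\emph{(ii)}] $\sigma_{\rm sc}(H)=\varnothing$,
\item[\emph{(iii)}] the set $\sigma_{\rm p}(H)\cup\T$ is closed and countable,
\item[\emph{(iv)}] the eigenvalues outside~$\T$ have finite multiplicity and no
accumulation point outside~$\T$.
\end{itemize}
\end{Theorem}

\begin{proof}
Part~(i) is Proposition~\ref{Prop.ess}. Let $I\subset\R\setminus\T$ be a
compact interval. If $J\subset I$ is an interval, $\lambda\in J$, and $\psi$ is
a unit vector in $E(J)\Hi$, then $\|f\|\leq C|J|$ by the spectral theorem.
Moreover $\|\psi\|_1\leq C$, by~\eqref{weak} with $\varphi=\psi$. The norms of
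$\Hi$ and $L^2(\Omega)$ being equivalent, \eqref{key} yields~\eqref{hyp} with
$W_n=\chi_n$, after $K$ and $C_n$ are multiplied by a constant. By
Lemma~\ref{Lem.count}, the space $\Hi_{\rm s}(I)$ is finite-dimensional. It is
invariant under~$H$, so it is spanned by eigenvectors. Hence $I$ contains only
finitely many eigenvalues, counted with multiplicity, and $E(I)$ annihilates
the singular continuous subspace.

The set~$\T$ is closed and countable, and its complement is covered by the
interiors of countably many such intervals~$I$. This gives (iii) and~(iv). It
also gives~(ii), since a continuous measure does not charge the countable
set~$\T$.
\end{proof}

\section{Curved tubes}\label{Sec.tubes}

\subsection{Geometric preliminaries}

We recall the setting of \cite{CDFK} and \cite[Sec.~3.1]{KT}. Let
$p:\R\to\R^d$ be a smooth unit-speed curve with a smooth orthonormal Frenet
frame $e_1=\dot p,e_2,\dots,e_d$. Thus $\dot e_i=\K_i^{\ j}e_j$, where $\K$ is
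skew-symmetric and tridiagonal with $\K_i^{\ i+1}=\kappa_i$. Let
$(\Rot_\mu^{\ \nu})$ solve
\begin{equation}\label{Tang}
 \dot\Rot_\mu^{\ \nu}+\Rot_\mu^{\ \alpha}\K_\alpha^{\ \nu}=0
\end{equation}
with a rotation matrix as initial value. By skew-symmetry, it is a rotation for
every~$s$. The tube is $\Gamma:=\mathscr L(\Omega)$, where
\[
 \mathscr L(s,u):=p(s)+u^\mu\,\Rot_\mu^{\ \nu}(s)\,e_\nu(s).
\]

\begin{Assumption}\label{Ass.tube}
The map $\mathscr L$ is injective on~$\Omega$, and $a\|\kappa_1\|_\infty<1$.
\end{Assumption}

\noindent
By~\eqref{Tang}, $\partial_s\mathscr L=he_1$ with
$h:=1-\kappa_1u^\mu\Rot_\mu^{\ 2}$. The vectors $\partial_\mu\mathscr L$ are
orthonormal and orthogonal to~$e_1$. So $\mathscr L:\Omega\to\Gamma$ is a
diffeomorphism, and the Euclidean metric pulls back to
\begin{equation}\label{metric}
 g=\diag(h^2,1,\dots,1).
\end{equation}
For $d\geq3$, \eqref{Tang} gives $\dot\Rot_\mu^{\ 2}=\kappa_2\Rot_\mu^{\ 3}$.
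For $d=2$, $\Rot$ is constant and we put $\kappa_2:=0$. In both cases
\begin{equation}\label{hbounds}
 |h-1|\leq a|\kappa_1|,\qquad
 |h'|\leq a\big(|\dot\kappa_1|+|\kappa_1\kappa_2|\big).
\end{equation}

\subsection{The Laplacian}

Consider any smooth metric~\eqref{metric} on~$\Omega$ such that $h$ is bounded
above and below by positive constants. Its Dirichlet Laplacian is the operator
in $L^2(\Omega,h\,\de x)$ associated with the form
\[
 \int_\Omega\big(h^{-2}|\psi'|^2+|\nabla_u\psi|^2\big)\,h\,\de x,
 \qquad\psi\in H_0^1(\Omega).
\]
This is the operator~\eqref{H} with
\[
 G=\diag(h^{-1},h,\dots,h),\qquad V=0,\qquad\rho=h .
\]
Hence Assumption~\ref{Ass.coeff} is satisfied under the following condition.

\begin{Assumption}\label{Ass.h}
There is $\vartheta\in(0,1]$ such that $h(s,u)\to1$ and
$h'(s,u)=\mathcal O(|s|^{-1-\vartheta})$ as $|s|\to\infty$, uniformly in
$u\in\omega$.
\end{Assumption}

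\subsection{Results}

\begin{Theorem}\label{Thm.tubes}
Let $\Gamma$ satisfy Assumption~\ref{Ass.tube}. Suppose that, for some
$\vartheta\in(0,1]$,
\[
 \kappa_1(s)\to0\quad\text{and}\quad
 |\dot\kappa_1(s)|+|\kappa_1(s)\kappa_2(s)|=\mathcal O(|s|^{-1-\vartheta})
 \qquad\text{as }|s|\to\infty .
\]
Then $-\Delta_{\rm D}^\Gamma$ has the properties \emph{(i)--(iv)} of
Theorem~\ref{Thm.main}.
\end{Theorem}

\begin{proof}
Composition with~$\mathscr L$ identifies $-\Delta_{\rm D}^\Gamma$ unitarily
with the Dirichlet Laplacian of the metric~\eqref{metric}. By~\eqref{hbounds},
$h$ lies between the positive numbers $1\pm a\|\kappa_1\|_\infty$ and satisfies
Assumption~\ref{Ass.h}. So Theorem~\ref{Thm.main} applies.
\end{proof}

\begin{Remark}
The case $d=2$ is Theorem~\ref{Thm.intro}. Among the hypotheses of\/
\emph{\cite[Thm.~3.5]{KT}} are $\kappa_1\to0$ and
$\dot\kappa_1,\kappa_2=\mathcal O(|s|^{-1-\vartheta})$, so that result is
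contained in Theorem~\ref{Thm.tubes}.
\end{Remark}

\section{Curved strips on surfaces}\label{Sec.strips}

\subsection{Preliminaries}

Let $p$ be an infinite smooth unit-speed curve in a smooth complete
surface~$\mathcal A$. Denote by~$\kappa$ its geodesic curvature, and by
$\mathbf n$ a smooth unit normal field along it. With $\omega:=(-a,a)$, set
$\mathscr L(s,u):=\exp_{p(s)}(u\,\mathbf n(s))$ and
$\Gamma:=\mathscr L(\Omega)$. In these coordinates the metric has the
form~\eqref{metric}, and
\begin{equation}\label{Jacobi}
 \partial_u^2h+K_{\mathcal A}\,h=0,\qquad h(\cdot,0)=1,\qquad
 \partial_uh(\cdot,0)=-\kappa,
\end{equation}
where $K_{\mathcal A}$ is the Gauss curvature; see \cite[Sec.~2.4]{Gray}.

\subsection{Results}

The next theorem contains \cite[Thms.~4.2 and~4.3]{KT}.

\begin{Theorem}\label{Thm.strips}
The operator $-\Delta_{\rm D}^\Gamma$ has the properties \emph{(i)--(iv)} of
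Theorem~\ref{Thm.main} in each of the following cases.
\begin{enumerate}
\item The map $\mathscr L:\Omega\to\Gamma$ is a diffeomorphism, $h$ is bounded
above and below by positive constants, and Assumption~\ref{Ass.h} holds.
\item $K_{\mathcal A}=0$ on~$\Gamma$, Assumption~\ref{Ass.tube} holds with
$\kappa_1=\kappa$, and $\kappa$ satisfies conditions~1 and~2 of
Theorem~\ref{Thm.intro}.
\end{enumerate}
\end{Theorem}

\begin{proof}
In the first case, Theorem~\ref{Thm.main} applies as in
Section~\ref{Sec.tubes}. In the second, \eqref{Jacobi} gives $h=1-\kappa u$.
Then $\mathscr L$ is an injective local diffeomorphism, and all the hypotheses
of the first case hold.
\end{proof}

\end{document}
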